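\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Uniform existence of the IDS without amenability]{Uniform existence of the integrated density of states\\ without amenability}
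\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider pattern-invariant finite-range operators with arbitrary complex coefficients on finite graphs of bounded degree with finitely many colours. We show that their normalised eigenvalue counting functions converge in the supremum norm whenever the frequencies of patterns converge. No van Hove, F{\o}lner or hyperfiniteness condition is needed. The error bound is explicit and does not depend on the coefficients. It rests on an approximation theorem for the inertia of pencils of symmetric integer matrices. As applications we obtain an effective L\"uck approximation theorem over the complex numbers, and convergence for Anderson-percolation models on sofic groups which is uniform in the single-site distribution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of the integrated density of states (IDS) by eigenvalue counting functions in the supremum norm. Lenz, M\"uller and Veseli\'c \cite[Theorem~2]{LMV} obtained such an approximation for finite-range operators determined by a colouring of $\ZZ^d$, provided that patterns have frequencies along a van Hove sequence. Their error bound consists of boundary terms and of the deviation of the frequencies from their limits. It does not involve the coefficients of the operator. They asked what happens for amenable and for residually finite groups.

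The amenable case is now well understood. We refer to \cite{LV,LSV,PS} for groups, to \cite{Ele,Pog} for hyperfinite graph sequences and to \cite{SSV,KSSV} for continuously distributed potentials. All these works use sets with small boundary. Without such sets one still has weak convergence \cite{SS}, but uniform convergence has required an additional algebraic hypothesis. One possibility is to restrict the coefficients. The method of L\"uck \cite{Lue} covers integer coefficients on arbitrary Benjamini--Schramm convergent sequences \cite{ATV} and random operators with finitely many rational coefficients on sofic groups \cite{DPS}. For integer coefficients it also gives a rate for the dimension of the kernel, see \cite[Proposition~6.6]{LU}. The other possibility is to restrict to matrices over a group ring. Here algebraic coefficients were treated in \cite{DLMSY,Tho}, and Jaikin-Zapirain \cite{Jai} proved convergence for each fixed matrix with complex coefficients. For general graph sequences, the case of arbitrary coefficients is raised as an open question in \cite{Pog}. For random operators on sofic groups it is stated as open in the recent paper \cite[Section~1.2]{DPS}.

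Our main result, Theorem~\ref{ids}, answers these questions in a quantitative form. For any two finite coloured graphs $G$ and $G'$, the normalised counting functions of a pattern-invariant operator $H$ satisfy
\begin{equation}\label{intro}
\|N_H^G-N_H^{G'}\|_\infty\le \frac{6}{(\log\log M)^{\gamma}}+\frac12\sum_{P\in\cP(M)}|\nu_P(G)-\nu_P(G')| .
\end{equation}
Here $M\ge3$ is arbitrary, the sum runs over the patterns of radius $M$, and $\nu_P$ denotes their frequencies. The exponent $\gamma>0$ does not depend on the coefficients of $H$. Thus the convergence in \cite{LMV}, including its uniformity in the operator, needs neither a group nor small boundaries. To our knowledge, both the rate for transcendental coefficients and the uniformity in the operator are new even for matrices over the group ring of a general residually finite group. We do not improve the rate on $\ZZ^d$, where the bound of \cite{LMV} decays much faster in $M$.

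The Banach-space valued ergodic theorem used in \cite{LMV} is false in our generality, see Remark~\ref{fail}. Its place is taken by Theorem~\ref{abstract} and Corollary~\ref{integer}. They allow us to replace the coefficients and the energy by integers of controlled size, on all graphs at once. After that, L\"uck's determinant argument \cite{Lue} applies. The proof of Theorem~\ref{abstract} borrows two classical ideas. One is to count coefficients of polynomial vectors, as in the Tsen--Lang theorem \cite{Lan}. The other is to pass to a subspace whenever a slope inequality fails, as in semistability arguments in Diophantine approximation \cite{FW}. We do not use the results of \cite{Jai}.

We apply the abstract results to (i) periodic operators on sofic and residually finite groups and (ii) Anderson-percolation models with arbitrary single-site distribution.

\section{Basic notions}

Throughout we fix $\kappa\in\NN$, a finite set $\cA$ and a finite-dimensional complex Hilbert space $\cH$ with an orthonormal basis.

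A \emph{coloured graph} is a non-empty countable simple graph $G$ with degrees at most $\kappa$, together with a map which assigns an element of $\cA$ to each ordered pair of equal or adjacent vertices. We write $G$ also for the vertex set, and $B_M(x)$ for the coloured graph induced on the ball of radius $M$ about $x$. The \emph{$M$-pattern at $x$} is the isomorphism class of $B_M(x)$ with root $x$. The $M$-patterns form a finite set $\cP(M)$. For finite $G$ and $P\in\cP(M)$, let $\nu_P(G)$ be the proportion of vertices of $G$ with $M$-pattern $P$. Along a sequence $(G_j)$ of finite coloured graphs, the \emph{frequency} of $P$ is
\[
\nu_P:=\lim_{j\to\infty}\nu_P(G_j),
\]
if this limit exists. Existence of all frequencies is known as Benjamini--Schramm convergence.

\begin{definition}
A \emph{rule $H$ of range $R\in\NN$} assigns a linear map on $\cH$ to each isomorphism class of triples $(B_R(x),x,y)$ with $y\in B_R(x)$. On a coloured graph $G$ it defines the operator $H^G$ on $\ell^2(G,\cH)$ whose block $H^G(x,y)$ is this map for $y\in B_R(x)$, and is zero otherwise. The rule is \emph{selfadjoint} if every $H^G$ is selfadjoint.
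\end{definition}

For a fixed rule, $\|H^G\|$ is bounded uniformly in $G$. A rule which gives selfadjoint operators only on the graphs of interest may be replaced by $(H+H^*)/2$, which is a selfadjoint rule of range $2R$.

\begin{definition}
For a selfadjoint rule $H$ and finite $G$ we set
\[
N_H^G(\lambda):=\frac{\sharp\{\text{eigenvalues of $H^G$ in $(-\infty,\lambda]$}\}}{|G|\dim\cH}.
\]
\end{definition}

Eigenvalues are always counted with multiplicity. For a real symmetric matrix $S$, the numbers of positive and negative eigenvalues are denoted by $\ind_+S$ and $\ind_-S$. They are the maximal dimensions of subspaces on which $S$ is positive and negative definite. In particular, $\ind_\pm(Z^TSZ)\le\ind_\pm S$ for every real matrix $Z$. A subspace is \emph{totally isotropic} for $S$ if $v^TSw=0$ for all $v,w$ in it. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

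\begin{definition}
A point of $\RR^k$ is \emph{generic} if its coordinates are algebraically independent over $\QQ$. Two points $s,t\in\RR^k$ are \emph{$(D,L)$-equivalent} if $\sgn Q(s)=\sgn Q(t)$ for every homogeneous $Q\in\ZZ[x_1,\dots,x_k]$ of degree at most $D$ whose coefficients have modulus at most $e^L$.
\end{definition}

\section{An approximation theorem for integer pencils}\label{s-pencil}

This section is about matrices only. We work in the following setting.

\begin{itemize}
\item[(P)] Let $k\ge2$, $\Delta\ge3$ and $n\in\NN$. Let $A_1,\dots,A_k$ be symmetric integer $n\times n$ matrices such that $A_1$ is the identity and $\sum_i\|A_i\|\le\Delta$. Put $A(x):=\sum_i x_iA_i$.
\end{itemize}

\begin{theorem}\label{abstract}
There is a constant $c\ge1$, depending only on $k$, with the following property. Assume (P) and let $0<\eps\le1/2$. If $t\in\RR^k$ is generic and $s\in\RR^k$ is $\bigl(\eps^{-c},\exp(\eps^{-c})\log\Delta\bigr)$-equivalent to $t$, then
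\[
\ind_\pm A(s)\ge\ind_\pm A(t)-\eps n .
\]
\end{theorem}

The essential feature is that the hypothesis on $s$ does not involve $n$. We will use the theorem in the following form.

\begin{coro}\label{integer}
There is a constant $c'$, depending only on $k$, with the following property. For all $t\in\RR^k$, $\Delta\ge3$ and $0<\eps\le1/2$ there is an $s\in\ZZ^k$ with $\max_i|s_i|\le\Delta^{\exp(\eps^{-c'})}$ such that
\[
|\ind_+A(s)-\ind_+A(t)|\le\eps n
\]
for all $n$ and all pencils satisfying (P).
\end{coro}

The proofs need two preparations. The first collects standard facts on heights. For a rational matrix $X$ consider the minors of all sizes, including the empty minor $1$. Let $\den X$ be their least common denominator, and put
\[
\hgt X:=\log\bigl(\den X\cdot\max\{|\mu|:\mu\text{ a minor of }X\}\bigr)\ge\log\den X .
\]
We write $[X_1;\dots;X_h]$ for the matrix obtained by stacking $X_1,\dots,X_h$ vertically.

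\begin{prop}\label{height}
Let $X$ be a rational $p\times q$ matrix.
\begin{itemize}
\item[(a)] Transposing $X$ or passing to a submatrix does not increase the height.
\item[(b)] For rational $Y$ of suitable format, $\hgt(XY)$ and $\hgt[X;Y]$ are at most $\hgt X+\hgt Y+q$. Moreover, $\den(XY)\le\den X\den Y$.
\item[(c)] If $X$ is an integer matrix and $\|X\|\le e^L$ with $L\ge0$, then $\hgt X\le qL$.
\item[(d)] The kernel of $X$ has a basis which forms the columns of a rational matrix $Y$ with $\hgt Y\le\hgt X$.
\item[(e)] $\det(1+X^TX)\le\exp(2\hgt X+p+q)$.
\end{itemize}
\end{prop}

\begin{proof}
Parts (a) and (c) are immediate. Part (b) follows from the Cauchy--Binet formula and the Laplace expansion, each of which has at most $2^q$ terms.

For (d), delete dependent rows and permute the columns so that $X=(X_1\ X_2)$ with $X_1$ invertible. Take $Y=[-X_1^{-1}X_2;1]$. Up to sign, each non-zero minor of $Y$ is a maximal minor of $X_1^{-1}X$. It therefore equals $\pm\mu/\det X_1$ for a minor $\mu$ of $X$. Hence $\den Y\le|\det X_1|\den X$, and (d) follows.

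Finally, $\det(1+X^TX)$ is the sum of the squares of all $\binom{p+q}{p}$ minors of $X$. This gives (e).
\end{proof}

The second preparation deals with a family of forms without a large common totally isotropic subspace. It provides a subspace on which the inertia is nearly determined by finitely many signs.

\begin{prop}\label{piece}
Let $u\ge10$, $1\le h\le u$ and $1\le m\le N$ be integers, and let $L\ge1$ and $\rho\ge N/u$. Let $S_1,\dots,S_h$ be symmetric rational $m\times m$ matrices. Put $S(z):=\sum_a z_aS_a$, $\bS:=[S_1;\dots;S_h]$ and $L^*:=u^{8h}L$. Assume that $\hgt\bS\le LN$, and that every subspace of $\QQ^m$ which is totally isotropic for all $S_a$ has codimension greater than $\rho h$. Let the coordinates of $y\in\RR^h$ be linearly independent over $\QQ$.

Then there is a rational $m\times p$ matrix $Z$ with $p\ge\rho/2$ and $\hgt Z\le L^*N$ such that $Z^TS(y)Z$ is invertible and
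\[
\ind_\pm\bigl(Z^TS(y')Z\bigr)\ge\ind_\pm\bigl(Z^TS(y)Z\bigr)-N/u
\]
for every $y'\in\RR^h$ which is $(1,L^*)$-equivalent to $y$.
\end{prop}

\begin{proof}
We use induction on $h$. We may assume $|y|=1$. Put $\ell:=u^2L$ and $K:=e^{5u\ell}$. Proposition~\ref{height}(e) gives
\begin{equation}\label{detS}
\det(1+\bS^T\bS)\le e^{\ell N}.
\end{equation}

Equip $\RR^h$ with the Euclidean norm given by $|v|_K^2:=|v|^2+K^2(v\cdot y)^2$. In this norm $\ZZ^h$ has covolume $\sqrt{1+K^2}$. By Hermite's reduction theorem, a lattice of rank $h$ has a basis for which the product of the lengths is at most $\theta:=(4/3)^{h(h-1)/4}$ times the covolume. Let $q_1,\dots,q_h$ be such a basis of $\ZZ^h$, ordered by the lengths $\lambda_a:=|q_a|_K$. With Hadamard's inequality we have
\begin{equation}\label{reduced}
1\le\lambda_1\le\dots\le\lambda_h,\qquad K\le\lambda_1\cdots\lambda_h\le\theta\sqrt{1+K^2}.
\end{equation}
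Define $U\in GL_h(\ZZ)$ by $v=\sum_a(Uv)_aq_a$. Cramer's rule and Hadamard's inequality give $\lambda_a|(Uv)_a|\le\theta|v|_K$. Since $h\theta^2\le e^{h^2}\le e^\ell$, we get
\begin{equation}\label{coeff}
\sum_a\lambda_a^2(Uv)_a^2\le e^\ell\bigl(|v|^2+K^2(v\cdot y)^2\bigr),\qquad v\in\RR^h.
\end{equation}
In particular, \eqref{reduced} and \eqref{coeff} imply $|q_a|\le K^2$ and $\|U\|\le K^2$.

Put $R_a:=\sum_bU_{ab}S_b$, so that
\begin{equation}\label{change}
S(z)=\sum_a(q_a\cdot z)R_a,\qquad z\in\RR^h.
\end{equation}
For $1\le j\le h$ let $\bR_j:=[R_{h-j+1};\dots;R_h]$. As $\bR_h=(U\otimes1)\bS$, Proposition~\ref{height} yields
\begin{equation}\label{htR}
\den\bR_h\le e^{LN},\qquad \hgt\bR_h\le 2hN\log K+LN+hN\le11u^4LN .
\end{equation}

\smallskip
\emph{Case 1: $\rank\bR_j\le\rho j$ for some $j$.} The kernel of $\bR_h$ is totally isotropic for all $S_a$, so $j<h$. In particular, this case does not occur for $h=1$. If a subspace of $\ker\bR_j$ is totally isotropic for $R_1,\dots,R_{h-j}$, then it is so for all $S_a$ by \eqref{change}. Its codimension in $\ker\bR_j$ is therefore greater than $\rho(h-j)$. This also shows that $\ker\bR_j\neq\{0\}$.

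Choose a basis matrix $Y$ of $\ker\bR_j$ with $\hgt Y\le11u^4LN$. The stack of the matrices $Y^TR_aY$, $a\le h-j$, has height at most $u(33u^4+3)LN\le u^7LN$. Apply the induction hypothesis to these matrices and to the vector $(q_a\cdot y)_{a\le h-j}$, with $u^7L$ in place of $L$. It provides a matrix $Z'$, and the corresponding constant is $u^{8(h-j)+7}L\le L^*/u$.

Put $Z:=YZ'$. Then $\hgt Z\le(11u^4L+L^*/u+1)N\le L^*N$. Since $hK^2e^{L^*/u}\le e^{L^*}$, the $(1,L^*)$-equivalence of $y$ and $y'$ implies the $(1,L^*/u)$-equivalence of $(q_a\cdot y)_{a\le h-j}$ and $(q_a\cdot y')_{a\le h-j}$. By \eqref{change}, $Z$ has the required properties.

\smallskip
\emph{Case 2: $\rank\bR_j>\rho j$ for all $j$.} Select $p_a$ rows of $R_a$, successively for $a=h,h-1,\dots,1$, so that for each $j$ the rows selected from $\bR_j$ form a basis of its row space. Then $p_{h-j+1}+\dots+p_h>\rho j$ for all $j$. Summation by parts and \eqref{reduced} give
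\[
\sum_ap_a\log\lambda_a\ge\rho\sum_a\log\lambda_a\ge\rho\log K .
\]
Some minor of $\bR_h$ on exactly the selected rows is non-zero. Its modulus is at least $e^{-LN}$ by the first part of \eqref{htR}. Hence $X:=[\lambda_1R_1;\dots;\lambda_hR_h]$ has a minor of modulus at least $e^{-LN}K^\rho$, and so
\[
\det(1+X^TX)\ge e^{-\ell N}K^{2\rho}.
\]
For $w\in\RR^m$, apply \eqref{coeff} to $v=((S_bw)_i)_{b\le h}$ and sum over $i$. This gives
\[
X^TX\le e^\ell\bigl(\bS^T\bS+K^2S(y)^2\bigr).
\]
Positive semidefinite matrices satisfy $\det(1+B+B')\le\det(1+B)\det(1+B')$. Together with \eqref{detS} we obtain
\[
K^{2\rho}\le e^{3\ell N}\det\bigl(1+K^2S(y)^2\bigr)=e^{3\ell N}\bigl|\det\bigl(1+\mathrm{i}KS(y)\bigr)\bigr|^2 .
\]
Expand the last determinant into its $2^m$ principal minors. We find a set $I\subset\{1,\dots,m\}$, of cardinality $p$ say, such that the principal submatrix $S_I(y)$ satisfies
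\begin{equation}\label{minor}
K^{2\rho}\le e^{4\ell N}K^{2p}\bigl(\det S_I(y)\bigr)^2 .
\end{equation}
Let $Z$ be the inclusion of the coordinates in $I$. Then $\hgt Z=0$, and $Z^TS(y)Z=S_I(y)$ is invertible.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|S(z)w|\le|z|\,|\bS w|,\qquad z\in\RR^h,\ w\in\RR^m .
\end{equation}
So the singular values of $S_I(y)$ are dominated by those of $\bS$, and \eqref{detS} gives $\det(1+S_I(y)^2)\le e^{\ell N}$. Now \eqref{minor} implies $K^{2(\rho-p)}\le e^{5\ell N}$. This means $p\ge\rho-N/(2u)\ge\rho/2$.

Put $\eta:=e^{-6u^2\ell}$. Let $m_1$ be the number of eigenvalues of $S_I(y)$ in $[-\eta,\eta]$, and let $m_2$ be the number of singular values of $\bS$ above $1/\eta$. Then $(\det S_I(y))^2\le\eta^{2m_1}e^{\ell N}$. From \eqref{minor} and \eqref{detS} we get
\[
1\le e^{5\ell N}K^{2N}\eta^{2m_1},\qquad \eta^{-2m_2}\le e^{\ell N}.
\]
Therefore $m_1+m_2\le(6+10u)N/(12u^2)\le N/u$.

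Let $y'$ be $(1,L^*)$-equivalent to $y$. Choose $b$ with $|y_b|$ maximal. After multiplying $y'$ by a positive number we have $y'_b=y_b$. The integer $T:=\lceil\sqrt h\,\eta^{-2}\rceil$ is at most $e^{L^*}$. So the forms $Tz_a-jz_b$ with $a\ne b$ and $|j|\le T$ have the same signs at $y$ and $y'$. This gives $|y'_a-y_a|\le1/T$ for all $a$, whence $|y'-y|\le\eta^2$. By \eqref{CS},
\[
|w^TS(y'-y)w|\le\eta|w|^2
\]
for all $w$ in a subspace of $\RR^m$ of codimension $m_2$. Intersect it with the spectral subspace of $\pm S_I(y)$ for $(\eta,\infty)$. On the intersection $\pm S_I(y')$ is positive definite, and the dimension is at least $\ind_\pm S_I(y)-m_1-m_2$. This completes the induction.
\end{proof}

We prove the theorem by applying Proposition~\ref{piece} repeatedly to spaces of polynomial vectors. Each application splits off a fixed proportion of what remains of the form $A(x)$ over the field $\QQ(x)=\QQ(x_1,\dots,x_k)$.

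\begin{proof}[Proof of Theorem~\ref{abstract}]
The form $\beta(v,w):=v^TA(x)w$ on $\QQ(x)^n$ is non-degenerate, because $A_1=1$. Let $V_D\subset\QQ[x]^n$ consist of the vectors whose entries are homogeneous of degree $D$. The monomial basis identifies $V_D$ with $\QQ^{nh_D}$, where $h_D:=\binom{D+k-1}{k-1}$. Note that
\begin{equation}\label{growth}
\frac{h_{D+a}}{h_D}=\prod_{i=1}^{k-1}\Bigl(1+\frac{a}{D+i}\Bigr)\le\Bigl(1+\frac a{D+1}\Bigr)^{k-1}.
\end{equation}
On $V_{D'}\times V_D$, the coefficient in $\beta$ of a monomial $x^\alpha$ of degree $D+D'+1$ is a bilinear form with an integer matrix $B_\alpha^{D',D}$. This matrix has the form $\sum_i\Pi_i\otimes A_i$ with partial permutation matrices $\Pi_i$. Hence its norm is at most $\Delta$. It is symmetric if $D'=D$.

We fix the parameters
\begin{gather*}
J:=\lceil2^{k+3}\log(2/\eps)\rceil,\qquad \bar D:=2\lceil2(20k)^J/\eps\rceil,\qquad N:=nh_{\bar D},\\
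u:=\lceil2^{k+3}Jh_{\bar D}/\eps\rceil,\qquad L_i:=u^{9ui}\log\Delta\quad(0\le i\le J).
\end{gather*}
Since $\eps\le1/2$, the numbers $J$, $\bar D$ and $u$ are bounded by a power of $1/\eps$ whose exponent depends only on $k$. So we can choose $c$ with $\bar D\le\eps^{-c}$ and $u^{9uJ}\le\exp(\eps^{-c})$. Then $s$ and $t$ are $(\bar D,L_J)$-equivalent.

We construct families $W_1,W_2,\dots$ of polynomial vectors, where $W_i$ has $p_i$ members. Put $r_i:=n-\sum_{l<i}p_l$. We stop as soon as $r_i\le\eps n/2$. Otherwise we put
\[
a_i:=\lceil(20k)^in/r_i\rceil,\qquad D_i:=a_i-1,
\]
and choose $W_i$ in $V_{D_i}$. Regarding $W_i$ as a rational $nh_{D_i}\times p_i$ matrix, and writing $F_i(x)$ for its Gram matrix with respect to $\beta$, we require:
\begin{itemize}
\item[(i)] $W_i$ is $\beta$-orthogonal to $W_1,\dots,W_{i-1}$;
\item[(ii)] $p_i\ge2^{-k-3}r_i$ and $\hgt W_i\le L_iN$;
\item[(iii)] $F_i(t)$ is invertible and $\ind_\pm F_i(s)\ge\ind_\pm F_i(t)-N/u$.
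\end{itemize}

Suppose that $W_1,\dots,W_{i-1}$ have been found and that $r_i>\eps n/2$. By (ii) we have $r_i\le(1-2^{-k-3})^{i-1}n$. Hence $i\le J$, and $2a_l\le\bar D$ for all $l\le i$. By (i) and (iii), the vectors found so far are a basis of a non-degenerate subspace of $\QQ(x)^n$. Its orthogonal complement $C$ is non-degenerate and has dimension $r_i$ over $\QQ(x)$. Put $E:=C\cap V_{D_i}$.

We first bound $\dim_\QQ E$ from below. The choice of the $a_l$ gives
\[
\sum_{l<i}a_lr_l\le\frac{2(20k)^in}{20k-1}\le\frac{a_ir_i}{8k}.
\]
In particular $a_l/a_i\le1/(8k)$ for $l<i$, and \eqref{growth} yields $h_{D_i+a_l}\le(1+2ka_l/a_i)h_{D_i}$. Orthogonality to one member of $W_l$ imposes $h_{D_i+a_l}$ linear conditions on $V_{D_i}$. As $p_l\le r_l$, we obtain
\[
\dim_\QQ E\ge h_{D_i}\Bigl(n-\sum_{l<i}p_l\Bigl(1+\frac{2ka_l}{a_i}\Bigr)\Bigr)\ge\frac34\,r_ih_{D_i}.
\]

Next let $E'\subset E$ be a $\QQ$-subspace on which $\beta$ vanishes identically. Its span over $\QQ(x)$ is totally isotropic in $C$, so it has dimension at most $r_i/2$. This span projects injectively onto some set of at most $r_i/2$ of the $n$ coordinates. Hence $\dim_\QQ E'\le r_ih_{D_i}/2$. Put $h:=h_{2D_i+1}\le u$ and $\rho:=2^{-k-2}r_i\ge N/u$. By \eqref{growth} we have $h\le2^{k-1}h_{D_i}$, and so
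\begin{equation}\label{codim}
\dim_\QQ E-\dim_\QQ E'\ge r_ih_{D_i}/4>\rho h .
\end{equation}

We turn to the heights, using Proposition~\ref{height}. The space $E$ is the common kernel of the matrices $W_l^TB_\alpha^{D_l,D_i}$ with $l<i$. There are at most $Jh_{\bar D}\le u$ of them, and each has height at most $3L_{i-1}N$. So $E$ has a basis matrix $Y$ with $\hgt Y\le4uL_{i-1}N$. (For $i=1$ take the identity.) The stack of the $h$ symmetric matrices $S_\alpha:=Y^TB_\alpha^{D_i,D_i}Y$ has height at most $u(8u+4)L_{i-1}N\le u^3L_{i-1}N$.

By \eqref{codim} and the genericity of $t$, Proposition~\ref{piece} applies to the $S_\alpha$ with $L=u^3L_{i-1}$ and $y=(t^\alpha)_\alpha$. Here $L^*\le u^{8u+3}L_{i-1}\le L_i/u$. In particular, $y'=(s^\alpha)_\alpha$ is $(1,L^*)$-equivalent to $y$. With the resulting matrix $Z$ put $W_i:=YZ$. Then $F_i(t)=Z^TS(y)Z$, $F_i(s)=Z^TS(y')Z$ and
\[
\hgt W_i\le(4uL_{i-1}+L_i/u+1)N\le L_iN .
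\]
Thus (i)--(iii) hold.

The construction stops after at most $J$ families, and then $\sum_ip_i\ge n-\eps n/2$. By (i), the Gram matrix of all the vectors is $\bigoplus_iF_i(x)$. This is a polynomial identity, so
\[
\ind_\pm A(z)\ge\sum_i\ind_\pm F_i(z)\qquad\text{for all }z\in\RR^k .
\]
For $z=t$ we use the invertibility of the $F_i(t)$ and get
\[
\ind_\pm A(t)\le n-\sum_i\ind_\mp F_i(t)\le\frac{\eps n}2+\sum_i\ind_\pm F_i(t).
\]
For $z=s$ we use (iii) and get $\ind_\pm A(s)\ge\sum_i\ind_\pm F_i(t)-JN/u$. Since $JN/u\le\eps n/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{integer}]
We use the following result of Basu, Pollack and Roy \cite[Theorem~4.1.2]{BPR}. Suppose that a non-empty subset of $\RR^k$ is defined by finitely many strict inequalities $Q>0$, where the $Q$ have degree at most $D$, with $D\ge2$, and integer coefficients of bit size at most $\tau$. Then it contains a rational point whose numerators and denominators have bit size at most $\tau D^{O(k)}$.

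Suppose first that $t$ is generic. No non-zero integer polynomial vanishes at $t$. So the set of points which are equivalent to $t$ as in Theorem~\ref{abstract} is of the above kind. It is also invariant under positive dilations. Clearing denominators, we find in it an integer point $s$ of the asserted size. As $A(t)$ is invertible, Theorem~\ref{abstract} gives
\[
\ind_+A(t)-\eps n\le\ind_+A(s)\le n-\ind_-A(s)\le\ind_+A(t)+\eps n .
\]

For arbitrary $t$ choose generic points $t^{(j)}$ within distance $j^{-2}$ of $t-(1/j,0,\dots,0)$. Since $A_1=1$, each pencil satisfies $\ind_+A(t^{(j)})=\ind_+A(t)$ for all large $j$. The integer points attached to the $t^{(j)}$ lie in a finite set. Any one which occurs infinitely often has the required property.
\end{proof}

\section{Uniform existence of the integrated density of states -- general results}

We return to coloured graphs and make the following assumption.

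\begin{itemize}
\item[(S)] $(G_j)_{j\in\NN}$ is a sequence of finite coloured graphs along which every pattern $P$ has a frequency $\nu_P$.
\end{itemize}

To identify the spectrum on an infinite graph we need one more condition.

\begin{itemize}
\item[(+)] $G$ is a coloured graph, and a pattern $P$ occurs in $G$ if and only if $\nu_P>0$.
\end{itemize}

\begin{theorem}\label{ids}
There is a $\gamma>0$, depending only on $\kappa$, $\sharp\cA$, $\dim\cH$ and $R$, such that the following holds. Assume (S), and let $H$ be a selfadjoint rule of range $R$. Then $N_H^{G_j}$ converges in the supremum norm to the distribution function $N_H$ of a probability measure $\mu_H$. For all $j\in\NN$ and $M\ge3$,
\begin{equation}\label{error}
\bigl\|N_H^{G_j}-N_H\bigr\|_\infty\le\frac6{(\log\log M)^\gamma}+\frac12\sum_{P\in\cP(M)}|\nu_P(G_j)-\nu_P| .
\end{equation}
Under (+), the support of $\mu_H$ is the spectrum of $H^G$.
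\end{theorem}

We call $N_H$ the \emph{integrated density of states}. A pattern $P$ is itself a coloured graph with a root $o$. Passing to the limit in the traces of $(H^{G_j})^m$ shows that $\mu_H$ is the compactly supported measure with moments
\begin{equation}\label{moments}
\int\lambda^m\,d\mu_H(\lambda)=\frac1{\dim\cH}\sum_{P\in\cP((m+1)R)}\nu_P\,\tr\bigl((H^P)^m(o,o)\bigr).
\end{equation}

\begin{remark}
The setting of \cite{LMV} is a special case. Let an operator there have overall range $R$. Join distinct points of $\ZZ^d$ at distance at most $R$. Colour the pair $(x,y)$ by $y-x$ and by the given colourings of the cubes of side $R$ at $x$ and at $y$. The restrictions of the operator to finite sets then come from a single rule on the induced subgraphs. Existence of frequencies along a van Hove sequence implies (S).
\end{remark}

\begin{coro}\label{uniform}
Assume (S). Then $\sup_H\|N_H^{G_j}-N_H\|_\infty\to0$ as $j\to\infty$, where the supremum is taken over all selfadjoint rules of range $R$. In particular,
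\[
\frac{\dim\ker(H^{G_j}-\lambda)}{|G_j|\dim\cH}\longrightarrow\mu_H(\{\lambda\})
\]
uniformly in these $H$ and in $\lambda\in\RR$.
\end{coro}

Both results follow from the next proposition, which expresses the counting function through pattern frequencies up to a small error.

\begin{prop}\label{local}
There is a $\gamma>0$, depending only on $\kappa$, $\sharp\cA$, $\dim\cH$ and $R$, with the following property. For every selfadjoint rule $H$ of range $R$, every $\lambda\in\RR$ and every $M\ge3$ there is a function $\phi\colon\cP(M)\to[0,1]$ such that
\[
\Bigl|N_H^G(\lambda)-\sum_{P\in\cP(M)}\nu_P(G)\phi(P)\Bigr|\le\frac3{(\log\log M)^\gamma}
\]
for all finite coloured graphs $G$.
\end{prop}

\begin{proof}
The rules of range $R$ form a finite-dimensional real vector space. Let $E_2,\dots,E_k$ be the basis consisting of the rules which assign a matrix unit, or $\mathrm i$ times a matrix unit, to one isomorphism class and zero to all others. Write $H=\sum_{a\ge2}2t_aE_a$ with real $t_a$, and put $t_1:=-\lambda$. By selfadjointness,
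\[
H^G-\lambda=t_1+\sum_{a\ge2}t_a\bigl(E_a^G+(E_a^G)^*\bigr).
\]
Replacing a Hermitian matrix $X+\mathrm iY$, with $X,Y$ real, by the symmetric matrix $\left(\begin{smallmatrix}X&-Y\\Y&X\end{smallmatrix}\right)$ doubles all multiplicities. Let $A_a^G$ arise in this way from $E_a^G+(E_a^G)^*$, and let $A_1^G:=1$. These matrices satisfy (P) with $n=2|G|\dim\cH$ and $\Delta=2k(\kappa+1)^R$. Moreover,
\[
N_H^G(\lambda)=1-\frac1n\ind_+A^G(t).
\]

Let $0<\eps\le1/2$, and take $s\in\ZZ^k$ from Corollary~\ref{integer}. It does not depend on $G$. The integer matrix $A^G(s)$ has norm at most $\Theta:=\Delta^{1+\exp(\eps^{-c'})}$. Its normalised eigenvalue counting measure $\sigma^G$ satisfies
\[
\bigl|N_H^G(\lambda)-\sigma^G((-\infty,0])\bigr|\le\eps .
\]
We now follow \cite{Lue}. The product of the non-zero eigenvalues of $A^G(s)$ is a non-zero integer. For $\eta:=\Theta^{-1/\eps}$ this forces $\sigma^G((0,\eta])\le\eps$.

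Let $f$ be equal to $1$ on $(-\infty,0]$, equal to $0$ on $[\eta,\infty)$, and affine on $[0,\eta]$. Let $p$ be its Bernstein polynomial on $[-\Theta,\Theta]$ of degree $m:=\lceil\Theta^2/(\eta\eps)^2\rceil$. On this interval $0\le p\le1$ and $|p-f|\le\Theta/(\eta\sqrt m)\le\eps$. Altogether,
\[
\Bigl|N_H^G(\lambda)-\frac1n\tr p\bigl(A^G(s)\bigr)\Bigr|\le3\eps .
\]
The normalised trace of the diagonal block of $p(A^G(s))$ at a vertex $x$ lies in $[0,1]$. If $M\ge(m+1)R$, it depends only on the $M$-pattern $P$ at $x$, and we call it $\phi(P)$. This proves the assertion with error $3\eps$ for such $M$.

Finally, $\log\log((m+1)R)\le\eps^{-1/\gamma}$ for all $\eps\le1/2$, with a $\gamma>0$ which depends only on $k$, $\Delta$ and $R$. Given $M$, take $\eps:=(\log\log M)^{-\gamma}$. If $\eps\le1/2$, the above applies. Otherwise the assertion holds with $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ids}]
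The averages of a function with values in $[0,1]$ under two probability vectors differ by at most half their $\ell^1$-distance. So Proposition~\ref{local} implies \eqref{intro}. By (S), the sequence $(N_H^{G_j})$ is therefore a Cauchy sequence in the supremum norm. The norms of the $H^{G_j}$ are bounded, so the limit is the distribution function of a compactly supported probability measure. Letting $G'$ run through the sequence in \eqref{intro} gives \eqref{error}.

Now assume (+). Let $f\ge0$ be continuous, and put $\psi(G',x):=\tr\bigl(f(H^{G'})(x,x)\bigr)/\dim\cH$ for any coloured graph $G'$ and $x\in G'$. The averages of $\psi$ over $G_j$ converge to $\int f\,d\mu_H$. By polynomial approximation, for each $\delta>0$ there is an $M$ such that $\psi$ varies by at most $\delta$ among pairs with the same $M$-pattern.

If $f(H^G)=0$, then $\psi\le\delta$ wherever the $M$-pattern has positive frequency. As $\delta$ is arbitrary, $\int f\,d\mu_H=0$. If $f(H^G)\neq0$, then $\psi(G,x)=2\delta$ for some $x$ and some $\delta>0$. The corresponding $M$-pattern $P$ at $x$ gives $\int f\,d\mu_H\ge\delta\nu_P>0$. So $f$ vanishes on the spectrum of $H^G$ if and only if it vanishes on the support of $\mu_H$. Hence these two closed sets are equal.
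\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
The right-hand side of \eqref{error} does not depend on $H$. Let first $j$ and then $M$ tend to infinity. For the second claim, note that the jumps of two distribution functions differ by at most twice their distance in the supremum norm.
\end{proof}

\section{Application to periodic operators on groups}

Let $\Gamma$ be a group with a finite symmetric generating set $\Sigma$ not containing the identity $e$. Its Cayley graph is a coloured graph if the pair $(x,y)$ is given the colour $x^{-1}y\in\Sigma\cup\{e\}$. For a sequence $(G_j)$ of finite coloured graphs of degree at most $\sharp\Sigma$, let $\delta_j(M)$ be the proportion of vertices of $G_j$ whose $M$-pattern is not that of the Cayley graph. The sequence is a \emph{sofic approximation} of $\Gamma$ if $\delta_j(M)\to0$ for every $M$. In this case (S) holds.

Let $H$ be a selfadjoint matrix over $\mathbb C\Gamma$ which is supported on elements of length at most $R$. It acts on $\ell^2(\Gamma,\cH)$ with blocks depending only on $x^{-1}y$. Use these blocks at all vertices having the $R$-pattern of the Cayley graph, use zero elsewhere, and symmetrise. This defines a selfadjoint rule of range $2R$. By \eqref{moments},
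\[
N_H(\lambda)=\frac1{\dim\cH}\tr\bigl(\chi_{(-\infty,\lambda]}(H)(e,e)\bigr).
\]
Theorem~\ref{ids} now reads
\begin{equation}\label{sofic}
\|N_H^{G_j}-N_H\|_\infty\le6(\log\log M)^{-\gamma}+\delta_j(M),\qquad M\ge3 .
\end{equation}
The exponent depends only on $\sharp\Sigma$, $\dim\cH$ and $R$. It is the same for all sofic groups and all coefficients. For $H=T^*T$ and $\lambda=0$, this is an effective version of the approximation theorem of \cite{Jai} for the kernel of a matrix $T$ over $\mathbb C\Gamma$.

Suppose that $\Gamma$ is residually finite. Let $\Gamma'$ be a normal subgroup of finite index without non-trivial elements of length at most $2M+1$, where $M\ge\max\{3,2R\}$. The Cayley graph of $\Gamma/\Gamma'$ can be taken as the first term of a sofic approximation, and then $\delta_1(M)=0$. So the counting function of the image of $H$ on this quotient is within $6(\log\log M)^{-\gamma}$ of $N_H$.

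\begin{remark}\label{fail}
The ergodic theorem \cite[Theorem~1]{LMV} has no analogue along such quotients. The obstruction is well known. The independence number of an induced subgraph is bounded by the volume, depends only on the pattern, and is additive up to boundary terms. The $18$-regular graphs of \cite{LPS} are Cayley graphs of finite quotients of a free group, and their girth tends to infinity. Infinitely many of them are bipartite and have independence ratio $1/2$. Infinitely many others have independence ratio at most $2\sqrt{17}/18<1/2$. So the normalised independence numbers do not converge.
\end{remark}

\section{Application to Anderson-percolation models on graphs}

Consider first a stationary random colouring $\omega$ of a sofic group with finitely many colours, and let $H^\omega$ be the operators given by a selfadjoint rule. Suppose that a sofic approximation is coloured in such a way that each pattern has its probability as its frequency. Then Theorem~\ref{ids} and \eqref{moments} give uniform convergence of the counting functions to
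\[
\lambda\mapsto\frac1{\dim\cH}\,\mathbb E\tr\bigl(\chi_{(-\infty,\lambda]}(H^\omega)(e,e)\bigr).
\]
The sofic models of ergodic processes in \cite{DPS} produce such colourings with probability tending to one. Hence the assumption of rational values in \cite[Theorem~C]{DPS} can be dropped.

The uniformity in the coefficients also lets us treat potentials with infinitely many values. Assume (S). For each $j$ let $(U_x)_{x\in G_j}$ be independent and uniformly distributed on $(0,1)$, with all variables defined on one probability space. For a non-decreasing function $g\colon(0,1)\to\RR\cup\{+\infty\}$ put $V_x:=g(U_x)$. Every single-site distribution on $\RR\cup\{+\infty\}$ arises in this way. The Anderson-percolation Hamiltonian is the restriction of $H^{G_j}+V$ to the vertices with $V_x<\infty$. Let $N^j_{H,g}(\lambda)$ be the number of its eigenvalues in $(-\infty,\lambda]$, divided by $|G_j|\dim\cH$.

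\begin{theorem}\label{anderson}
Assume (S) and $|G_j|/\log j\to\infty$, and fix $R$. There are non-random functions $N_{H,g}$ such that, almost surely,
\[
\lim_{j\to\infty}\ \sup_{H,g}\ \bigl\|N^j_{H,g}-N_{H,g}\bigr\|_\infty=0 .
\]
The supremum is taken over all selfadjoint rules $H$ of range $R$ and all $g$ as above.
\end{theorem}

\begin{proof}
We use monotone bracketing as in the Glivenko--Cantelli theorem; compare \cite{SSV} for amenable groups. Fix $m\ge2$. Define labels in $\{0,\dots,m-1\}$ by
\[
c^-_x:=\lfloor mU_x\rfloor,\qquad c^+_x:=c^-_x+1\bmod m .
\]
Let $G_j^\pm$ be $G_j$ with the labels $c^\pm$ added to the vertex colours. Each of the two labellings is independent and uniform. So the expectations of $\nu_P(G_j^+)$ and $\nu_P(G_j^-)$ agree, and they converge by (S).

Changing one label changes $\nu_P(G_j^\pm)$ by at most $C_P/|G_j|$, for a constant $C_P$. By the bounded differences inequality, a deviation of at least $\delta$ from the mean has probability at most $2\exp(-2\delta^2|G_j|/C_P^2)$. This is summable in $j$. Hence, almost surely and for all $m$, both sequences $(G_j^\pm)$ satisfy (S) with the same non-random frequencies. We work on this event, which does not involve $H$ or $g$.

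Let $g$ be finite-valued. Let $H_{g,m}$ be the rule which adds to $H$ the potential $g(c/m)$ at vertices with label $c\ne0$. Monotonicity gives $V_x\ge g(c^-_x/m)$ if $c^-_x\ne0$, and $V_x\le g(c^+_x/m)$ if $c^+_x\ne0$. Let $\pi_j^\pm$ be the proportion of vertices with $c^\pm_x=0$. The min-max principle yields
\[
N_{H_{g,m}}^{G_j^+}-\pi_j^+\le N^j_{H,g}\le N_{H_{g,m}}^{G_j^-}+\pi_j^- .
\]
We have $\pi_j^\pm\to1/m$. By \eqref{moments}, the two sequences have the same non-random IDS $N_{H_{g,m}}$. Corollary~\ref{uniform} therefore gives
\[
\limsup_{j\to\infty}\ \sup_{H,g}\ \|N^j_{H,g}-N_{H_{g,m}}\|_\infty\le1/m ,
\]
where $g$ runs over the finite-valued functions. It follows that $\|N_{H_{g,m}}-N_{H_{g,m'}}\|_\infty\le1/m+1/m'$. So $N_{H,g}:=\lim_mN_{H_{g,m}}$ exists, and the claim holds for finite-valued $g$.

For general $g$ consider $\min\{g,T\}$ with $T\to\infty$. On a fixed $G_j$ the eigenvalues increase with $T$. Those which stay bounded converge to the eigenvalues of the restriction to $\{V<\infty\}$. Thus $N^j_{H,\min\{g,T\}}(\lambda)$ decreases to $N^j_{H,g}(\lambda)$ for every $\lambda$. Define $N_{H,g}$ as the decreasing pointwise limit of $N_{H,\min\{g,T\}}$. Then admitting these $g$ does not increase the supremum in the theorem.
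\end{proof}

\section{Open questions}

We have no reason to believe that the double logarithm in \eqref{error} is optimal. It comes from the growth of heights in Section~\ref{s-pencil}. Can it be replaced by a single logarithm, as for the kernel of an integer matrix?

Our exponent $\gamma$ deteriorates with the number of coefficients in a rule. On $\ZZ^d$ the boundary terms of \cite{LMV} do not depend on the number of colours. We do not know whether the first term in \eqref{error} can be made independent of $\sharp\cA$.

Finally, Theorem~\ref{anderson} uses that the operator is monotone in the random variables. It would be interesting to have the same result for independent hopping terms with an arbitrary distribution.

\end{document}
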